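\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\Lie{\mathcal{L}}
\newcommand\W{\mathcal{W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Embedding flows in potential wells]{An elementary proof of the embeddability criterion for potential well dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tao proved that a non-singular flow on a compact manifold embeds in the dynamics $\partial_t^2 u = -(\grad V)(u)$ of some potential well on some $\R^m$ if and only if it carries a strongly adapted $1$-form. The same criterion governs nonlinear wave equations on tori, and Riemannian targets. His proof rests on the Nash embedding theorem. We prove the full result without any isometric embedding theorem, iteration scheme or elliptic estimate. After the $1$-form has been changed by an exact form, the embedding is written down in finitely many steps from three identities of calculus.
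\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} $(N,Y)$ is a manifold $N$ together with a vector field\footnote{Manifolds have no boundary, and every map, vector field and form below is $C^\infty$.} $Y$. It is \emph{compact} if $N$ is compact, and \emph{non-singular} if $Y$ has no zeroes. We write $e^{tY}$ for its time $t$ map, $\Lie_Y$ for the Lie derivative, and $Yf$ for the derivative of a function or map $f$ along $Y$.

Let $M$ be a Riemannian manifold with Levi-Civita connection $\nabla$, let $V \colon M \to \R$ be a potential, and let $\T^d \coloneqq (\R/\Z)^d$ for some $d \geq 0$. We denote by $\mathrm{NLW}(\T^d,M,V)$ the nonlinear wave equation
$$ \nabla_t \partial_t u = \sum_{k=1}^d \nabla_{x_k} \partial_{x_k} u - (\grad V)(u) $$
for maps $u \colon \R \times \T^d \to M$. For $d=0$ this is Newton's law for a particle in the well $V$, and we denote it by $\mathrm{Well}(M,V)$. An \emph{embedding} of $(N,Y)$ in $\mathrm{NLW}(\T^d,M,V)$ is given by a map $Q \colon N \times \T^d \to M$ such that
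\begin{equation}\label{motion}
\nabla_Y YQ = \sum_{k=1}^d \nabla_{x_k} \partial_{x_k} Q - (\grad V)(Q),
\end{equation}
and such that $y \mapsto (Q(y,\cdot), YQ(y,\cdot))$ is an injective immersion of $N$ into the phase space $C^\infty(\T^d \to TM)$. This is the notion used in \cite{tao}, with momenta identified with velocities through the metric. Informally, an embedding exhibits the trajectories of $Y$ as a family of solutions of the equation.

Tao \cite{tao} determined which compact non-singular flows have such embeddings.

\begin{definition}[Strongly adapted forms]
A $1$-form $\theta$ on $N$ is \emph{strongly adapted} to $(N,Y)$ if $\theta(Y) > 0$ everywhere and $\Lie_Y \theta = dL$ for some function $L \colon N \to \R$.
\end{definition}

\begin{theorem}[Embeddability criterion {\cite[Theorem 1.6]{tao}}]\label{main}
For every compact non-singular flow $(N,Y)$ and every integer $d \geq 0$, these five statements are equivalent.
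\begin{itemize}
\item[(i)] $(N,Y)$ embeds in $\mathrm{Well}(\R^m,V)$ for some $m \geq 1$ and some $V$.
\item[(ii)] $(N,Y)$ embeds in $\mathrm{NLW}(\T^d,\R^m,V)$ for some $m \geq 1$ and some $V$.
\item[(iii)] $(N,Y)$ embeds in $\mathrm{Well}(M,V)$ for some Riemannian manifold $M$ and some $V$.
\item[(iv)] $(N,Y)$ embeds in $\mathrm{NLW}(\T^d,M,V)$ for some Riemannian manifold $M$ and some $V$.
\item[(v)] Some $1$-form is strongly adapted to $(N,Y)$.
\end{itemize}
\end{theorem}

The substance of the theorem is that (v) implies (i). For a map $f = (f_1,\dots,f_k)$ into a Euclidean space, introduce the $1$-form
$$ [f] \coloneqq \langle Yf, df \rangle = \sum_{i=1}^k (Yf_i)\, df_i. $$
To prove (i), one needs an embedding $q \colon N \to \R^m$ for which $\Lie_Y [q]$ is exact. In \cite{tao} one picks a metric in which $\theta$ is dual to $Y$, and takes for $q$ an isometric embedding supplied by Nash's theorem \cite{nash}; then $[q] = \theta$. Huynh's extension to homogeneous potentials \cite{huynh} proceeds in the same way. The difficulty is thereby passed to Nash's theorem. G\"unther \cite{gunther} simplified the proof of that theorem considerably, but his argument, even in the streamlined account of Petrunin \cite{petrunin}, needs free maps, Schauder estimates, a contraction argument in H\"older spaces, and an induction to recover smoothness.

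The purpose of this paper is to prove Theorem \ref{main} with none of this machinery. We replace it by the following statement.

\begin{proposition}[Realising an adapted form]\label{realise}
Let $\theta$ be strongly adapted to a compact non-singular flow $(N,Y)$. Then there are an embedding $q \colon N \to \R^m$ of the manifold $N$ and a function $h \colon N \to \R$ with $[q] = \theta - dh$.
\end{proposition}

In Section \ref{proof} we deduce Theorem \ref{main} from this proposition. That section follows the ideas of \cite{tao}, but proves everything it uses. The new argument is the proof of Proposition \ref{realise} in Section \ref{construct}. Apart from calculus on manifolds, the paper relies on three textbook facts:
\begin{itemize}
\item Every point at which $Y \neq 0$ lies in a \emph{flow box}, that is, a chart $(t,z_1,\dots,z_{n-1})$ onto an open cube in which $Y = \partial_t$.
\item A compact submanifold of $\R^m$ is a smooth retract of an open neighbourhood.
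\item On a compact subset of $\R^k$, a smooth function on $\R^k$ can be approximated by polynomials, uniformly together with its first derivatives (Weierstrass).
\end{itemize}

Here is the idea. We set aside a small multiple $\eps [w]$, where $w$ is a fixed embedding. The rest of the form is produced by rapidly rotating maps $\lambda^{-1} a (\cos \lambda s, \sin \lambda s)$, at the price of errors $\lambda^{-2} [a]$. Up to here we are following Nash \cite{nash-c1, nash}, who then removes the errors by his perturbation theorem. We cancel them algebraically instead. The functions $a$ whose error can be paid for exactly out of $[w]$ turn out to be closed under sums and under composition with functions of one variable. Locally they include every function that is constant along the flow, since $[b] = 0$ when $Yb = 0$. Finally, the equation $\Lie_Y \theta = dL$ says that $\theta$ is locally the sum of an exact form and a form that is constant along the flow. For a suitable $h$, therefore, no other amplitudes $a$ are needed.

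The closure argument is in the spirit of a familiar fact of real algebraic geometry, that the elements bounded with respect to a quadratic module form a ring \cite[Chapter 5]{marshall}. Exact cancellation of Nash's error term also appears in \cite{petrunin}, but for pseudo-Euclidean targets, where the error can simply be subtracted. We know of no earlier proof of Theorem \ref{main} that avoids Nash's theorem.

\begin{remark}
The route through Nash's theorem gives two things that Theorem \ref{main} does not assert and that we do not recover: one may take $h = 0$, and $m$ is bounded in terms of $\dim N$ alone. In return, our map $q$ is given by a finite formula, with no limiting process beyond integration in one variable.
\end{remark}

\section{Proof of main theorem}\label{proof}

A Euclidean space is a Riemannian manifold, and a solution of Newton's law is a solution of the wave equation that does not depend on $x$. So (i) implies (ii) and (iii), and each of these implies (iv). Two implications remain.

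Suppose that (iv) holds, with embedding $Q$. Define a $1$-form $\alpha$ and a function $L$ on $N$ by
\begin{align*}
\alpha(Z) &\coloneqq \int_{\T^d} \langle YQ, ZQ \rangle\, dx, \\
L &\coloneqq \int_{\T^d} \Big( \frac12 |YQ|^2 - \frac12 \sum_{k=1}^d |\partial_{x_k} Q|^2 - V(Q) \Big)\, dx.
\end{align*}
Let $Z$ be a coordinate vector field of a flow box, so that $Y$, $Z$ and the $\partial_{x_k}$ commute. Using \eqref{motion}, an integration by parts in $x$, and the symmetry of the connection, we find
\begin{align*}
(\Lie_Y \alpha)(Z) &= \int_{\T^d} \big( \langle YQ, \nabla_Y ZQ \rangle + \langle \nabla_Y YQ, ZQ \rangle \big)\, dx \\
&= \int_{\T^d} \Big( \langle YQ, \nabla_Z YQ \rangle - \sum_{k=1}^d \langle \partial_{x_k} Q, \nabla_Z \partial_{x_k} Q \rangle - Z(V(Q)) \Big)\, dx \\
&= ZL.
\end{align*}
Thus $\Lie_Y \alpha = dL$. The average $\theta \coloneqq \int_0^1 (e^{tY})^* \alpha\, dt$ then has the exact Lie derivative $d \int_0^1 L \circ e^{tY}\, dt$, and
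$$ \theta(Y)(y) = \int_0^1 \int_{\T^d} |YQ|^2(e^{tY} y, x)\, dx\, dt. $$
If this were zero, then $YQ$ would vanish along the arc $\{ e^{tY} y : 0 \leq t \leq 1 \}$, and so $(Q,YQ)$ would be constant along it. The arc is not a point, since $Y(y) \neq 0$, so this contradicts injectivity. Hence $\theta$ is strongly adapted, and (v) holds.

Now suppose that (v) holds, and take $q$ from Proposition \ref{realise}. Then $\Lie_Y [q] = \Lie_Y \theta - d(Yh)$ is exact. Writing $A \coloneqq YYq$ for the acceleration, we also have
$$ \Lie_Y [q] = \langle A, dq \rangle + \tfrac12\, d |Yq|^2. $$
It follows that $\langle A, dq \rangle = -dv$ for some $v \colon N \to \R$. Choose a map $\pi$ from a neighbourhood of $q(N)$ to $N$ with $\pi \circ q = \mathrm{id}$, and on this neighbourhood put
$$ V(z) \coloneqq v(\pi(z)) - \big\langle A(\pi(z)),\, z - q(\pi(z)) \big\rangle. $$
At a point $z = q(y)$, for any $\xi \in \R^m$ and with $Z \coloneqq d\pi(\xi)$, we get
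$$ dV(\xi) = dv(Z) - \langle A, \xi - dq(Z) \rangle = - \langle A, \xi \rangle. $$
Multiply $V$ by a cutoff equal to $1$ near $q(N)$ to define it on all of $\R^m$. Then $YYq = -(\grad V)(q)$, and $(q,Yq)$ is an injective immersion because $q$ is one. This is (i).

\section{Realising an adapted $1$-form}\label{construct}

It remains to prove Proposition \ref{realise}. Fix $N$, $Y$ and $\theta$ as there, with $\Lie_Y \theta = dL$ and $n \coloneqq \dim N$.

Call a $1$-form \emph{realisable} if it equals $[f]$ for some $k$ and some $f \colon N \to \R^k$. Since $[(f,g)] = [f] + [g]$ and $[cf] = c^2 [f]$ for constant $c$, non-negative linear combinations of realisable forms are realisable. For scalar functions $f,g,a,\psi$ and $F \in C^\infty(\R)$, the product and chain rules give
\begin{align}
[f+g] + [f-g] &= 2[f] + 2[g], \label{sum} \\
[F(f)] &= F'(f)^2\, [f], \label{chain} \\
[a \cos \psi] + [a \sin \psi] &= [a] + a^2 [\psi]. \label{twist}
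\end{align}
In the last identity, which is Nash's twist, $\psi$ need only be defined near the support of $a$; the products are extended by zero.

By a \emph{basic operation} we mean either $(f,g) \mapsto f+g$, or $f \mapsto F(f)$ with $F \in C^\infty(\R)$. Basic operations produce constants, linear combinations, and also products, because $4fg = (f+g)^2 - (f-g)^2$. They produce any real power of a function whose values lie in a compact subset of $(0,\infty)$.

A function $s$ on an open subset of $N$ is a \emph{clock} if $Ys = 1$, and a function $b$ is a \emph{first integral} if $Yb = 0$. Note that $[s] = ds$ and $[b] = 0$.

\begin{definition}[Elementary functions and forms]
A function on an open subset of $N$ is \emph{elementary} if, near each point, it can be obtained from clocks by finitely many basic operations. A $1$-form $\eta$ is \emph{elementary} if $\eta(Z)$ is elementary for every locally defined vector field $Z$ that commutes with $Y$.
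\end{definition}

Elementary forms can clearly be added, and multiplied by elementary functions. We need three more observations.
\begin{itemize}
\item[(a)] First integrals are elementary, since locally $b = (s+b) - s$ is a difference of clocks. In particular the coordinates of a flow box are elementary.
\item[(b)] If $\Lie_Y \eta = 0$ then $\eta$ is elementary, since $\eta(Z)$ is a first integral whenever $Z$ commutes with $Y$.
\item[(c)] If $f$ is elementary, then so are $df$ and $[f]$. Indeed, let $Z$ commute with $Y$. For a clock $s$ the function $Zs$ is a first integral, so $Zf$ is elementary by the chain rule and induction on the number of basic operations. The case $Z = Y$ shows that $Yf$, and hence $[f] = (Yf)\, df$, is elementary.
\end{itemize}

Next we fix the embedding $w$, by the usual construction from charts. Take finitely many flow boxes $(t^j,z^j)$, and in each a compactly supported cutoff $\rho_j$ which is a product of functions of the individual coordinates. We choose them so that the interiors of the sets $\{\rho_j = 1\}$ cover $N$, and put
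$$ w \coloneqq (\rho_j,\ \rho_j t^j,\ \rho_j z^j)_j. $$
This is an injective immersion of $N$ into a Euclidean space. Its components are elementary, and near every point one of them is a clock.

Let $\W$ be the set of functions on $N$ obtained from the components of $w$ by finitely many basic operations. All of them are elementary. Among them are the cutoffs $F(|w - w(y)|^2)$, which can be made equal to $1$ near $y$ and supported in any given neighbourhood of $y$. Take finitely many such cutoffs with no common zero, and divide each by the square root of the sum of their squares. This shows that every open cover of $N$ admits a finite partition of unity
\begin{equation}\label{partition}
\sum_k \chi_k^2 = 1, \qquad \chi_k \in \W,
\end{equation}
with each $\chi_k$ supported in a member of the cover.

The first lemma is the only place in this section where the equation $\Lie_Y \theta = dL$ is used.

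\begin{lemma}[Change of gauge]\label{gauge}
There is a function $h \colon N \to \R$ such that $\theta - dh$ is elementary and $(\theta - dh)(Y) > 0$.
\end{lemma}

\begin{proof}
Take a partition \eqref{partition} with $\chi_k$ supported in a flow box $B_k$. On $B_k$, integrate in $t$ to solve $Yh_k = L$, and let $\tilde h \coloneqq \sum_k \chi_k^2 h_k$. On $B_j$ we have
$$ \theta - d\tilde h = (\theta - dh_j) - d \sum_k \chi_k^2 (h_k - h_j). $$
Here $\Lie_Y(\theta - dh_j) = dL - dL = 0$, and $h_k - h_j$ is a first integral on $B_k \cap B_j$. By (a), (b) and (c), the form $\theta - d\tilde h$ is elementary.

Since $w$ is an embedding, $\tilde h$ is a smooth function of $w$. The Weierstrass theorem therefore gives a polynomial $g$ in the components of $w$ with $|Y(\tilde h - g)| < \min_N \theta(Y)$. As $dg$ is elementary, $h \coloneqq \tilde h - g$ has both properties.
\end{proof}

\begin{lemma}[Decomposition]\label{decomp}
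An elementary $1$-form $\gamma$ on $N$ with $\gamma(Y) > 0$ is a finite sum $\sum_j a_j^2\, ds_j$, where each $a_j$ is an elementary function on $N$ and $s_j$ is a clock defined near the support of $a_j$.
\end{lemma}

\begin{proof}
Fix $y \in N$. Every point of the affine hyperplane $\{ \xi \in T_y^* N : \xi(Y) = 1 \}$ is the differential at $y$ of a clock, namely of $t$ plus a linear function of $z$ in a flow box. Choose a non-degenerate $(n-1)$-simplex in this hyperplane with barycentre $\gamma/\gamma(Y)$, and clocks $s_1,\dots,s_n$ whose differentials at $y$ are its vertices. Near $y$ these clocks are coordinates, and $\gamma = \sum_i c_i\, ds_i$ with all $c_i > 0$. In these coordinates $Y = \sum_i \partial_{s_i}$, which commutes with each $\partial_{s_i}$, so the $c_i$ are elementary. Now take a partition \eqref{partition} subordinate to such neighbourhoods, and use the amplitudes $\chi_k \sqrt{c_i}$.
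\end{proof}

The last lemma takes the place of Nash's perturbation theorem. Say that $f \colon N \to \R$ is \emph{absorbable} if $C[w] - [f]$ is realisable for some constant $C > 0$ (and hence for all larger $C$).

\begin{lemma}[Absorption]\label{absorb}
Every elementary function on $N$ is absorbable.
\end{lemma}

\begin{proof}
We first check that basic operations preserve absorbability. Let $f$ and $g$ be absorbable with constant $C$. By \eqref{sum},
$$ 4C[w] - [f+g] = 2(C[w] - [f]) + 2(C[w] - [g]) + [f-g], $$
which is realisable. Given $F \in C^\infty(\R)$, pick a compact interval $I \supset f(N)$, a constant $K > \max_I (F')^2$, and $G \in C^\infty(\R)$ with $G' = \sqrt{K - (F')^2}$ on $I$. By \eqref{chain},
$$ KC[w] - [F(f)] = K(C[w] - [f]) + [G(f)], $$
which is realisable too. The components of $w$ are absorbable with $C = 1$, so all functions in $\W$ are absorbable.

Next let $b$ be a first integral defined near a point $y$. We claim that $b$ agrees near $y$ with an absorbable function. Subtracting a constant, we may assume $b(y) = 0$. Take $a \in \W$ equal to $1$ near $y$ and supported in the domain of $b$. Since $[b] = 0$, identity \eqref{twist} gives
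$$ C[w] - [a \sin b] = (C[w] - [a]) + [a \cos b], $$
so $a \sin b$ is absorbable. If $F \in C^\infty(\R)$ equals $\arcsin$ near $0$, then $F(a \sin b)$ is absorbable and equals $b$ near $y$. This proves the claim.

Near $y$, any clock is the sum of a component of $w$ and a first integral, so it also agrees near $y$ with an absorbable function. By the first paragraph, the same is then true of any elementary function $f$. Thus there are a partition \eqref{partition} and absorbable functions $f_k$ with $f = f_k$ on the support of $\chi_k$. Hence $f = \sum_k \chi_k^2 f_k$ is absorbable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realise}]
Take $h$ from Lemma \ref{gauge}. By (c) and compactness, for small $\eps > 0$ the form
$$ \gamma \coloneqq \theta - dh - \eps [w] $$
is elementary and has $\gamma(Y) > 0$. Write $\gamma = \sum_j a_j^2\, ds_j$ as in Lemma \ref{decomp}. Applying Lemma \ref{absorb} to each $a_j$ and summing, we get a constant $C > 0$ and a map $r$ from $N$ to a Euclidean space with
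$$ \sum_j [a_j] + [r] = C[w]. $$
Now choose $\lambda > 0$ so that $C \lambda^{-2} = \eps/2$, and define
$$ q \coloneqq \left( \Big( \frac{a_j}{\lambda} \cos \lambda s_j,\ \frac{a_j}{\lambda} \sin \lambda s_j \Big)_j,\ \ \frac{r}{\lambda},\ \ \sqrt{\frac{\eps}{2}}\, w \right). $$
This is an embedding, because its last block is one. By \eqref{twist} and the identity $[\lambda s_j] = \lambda^2\, ds_j$,
$$ [q] = \sum_j a_j^2\, ds_j + \lambda^{-2} \Big( \sum_j [a_j] + [r] \Big) + \frac{\eps}{2} [w] = \gamma + \eps [w] = \theta - dh. $$
This proves Proposition \ref{realise}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
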